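\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Mesonic screening masses in hot QCD: all logarithms at order $g^4$\\ and the first effect of magnetic confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flavor non-singlet screening masses of hot QCD are not power series in the coupling. At order $g^4T$ they contain a cubic polynomial in $L\simeq\ln(1/g)$, generated by magnetic gluons, and a further logarithm generated at the scale $\pi T$. We calculate all these terms, for any number of colors and massless flavors and for every level of the static and first non-static Matsubara sectors. This determines the masses up to $O(g^4T)$. The remaining $g^4T$ constant, which we do not calculate, is perturbative as well. Magnetic confinement first enters at order $g^4T/\ln(1/g)$, through the gluon condensate of the 3d theory.
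\end{abstract}
\maketitle

\section{Introduction}

In Ref.~\cite{Shuryak} Shuryak estimated the mesonic screening masses at high temperature by adding the spatial string tension $\sigma_s\sim g^4T^2$ to the two-dimensional Coulomb potential. This gives a nonperturbative shift $\sigma_s\av{r}\sim g^3T$. Related calculations are found in \cite{string}.

As $T\to\infty$, however, the meson radius $r\sim 1/gT$ becomes much shorter than the confinement length $1/g^2T$. The magnetic sector then sees a small color dipole. We will show that the expansion of a screening mass in this limit is
\be
\frac{M}{2\pi T}=1+c_2g^2+c_3g^3+g^4\Big[d_3L^3+d_2L^2+d_1L+d_0\ln\frac1g+c_4+O\Big(\frac{\ln L}{L}\Big)\Big],
\label{form}
\ee
where $Le^L\propto1/g$ and every displayed coefficient is perturbative. Our main result, Eq.~(\ref{final}), gives $d_3,d_2,d_1$ and $d_0$.

The coefficient $c_2$ was found in \cite{LV} for the static sector and in \cite{BFLM} for the non-static ones. Ref.~\cite{BFLM} also studied corrections to the non-static potential. At order $g^4$ the vector--pseudoscalar splitting is known \cite{hyperfine}. Lattice data now reach $T=165$ GeV and are fitted by polynomials in $g$ \cite{lattice}. To our knowledge none of the logarithms in (\ref{form}) has been obtained before.

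The closest earlier work is that of Pineda and Stahlhofen \cite{PS,Stahlhofen} on \emph{infinitely heavy} sources in 2+1 dimensions. They observed that the singlet--octet gap exceeds the confinement scale by a logarithm, so that gluons with that energy are perturbative. They also found a cubic logarithm and the condensate term in the static energy. We use their idea, and take two constants from their result. The thermal problem requires three further ingredients: the motion of the quarks, the field $A_0$, and the matching to four dimensions.

The derivation rests on the usual effective-theory separation of scales and on the operator product expansion. We first recall the lower orders.

\section{What happens below order $g^4$?}

\subsection{Quarks moving along $z$}

Spatial correlators show meson-like states above $T_c$ \cite{DK}. If $z$ is regarded as time, these are quarkonia of a 2+1 dimensional theory with quark mass $\omega=\pi T$ \cite{Koch}.

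We consider $SU(N)$ with $N_f$ massless flavors at zero chemical potential. Let $C_F=(N^2-1)/2N$, and let $g$ be the $\overline{\rm MS}$ coupling at the scale $2\pi T$. The static gluons form a 3d gauge theory with an adjoint scalar $A_0$ \cite{EQCD}. Its coupling and Debye mass are
\be
g_E^2=g^2T,\qquad m^2=\Big(\frac N3+\frac{N_f}6\Big)g^2T^2 ,
\ee
up to relative $O(g^2)$ corrections that contain no $\ln g$. We write
\be
\alpha=\frac{g_E^2}{4\pi},\qquad a=N\alpha,\qquad b=\frac{m^2}{\omega a}=\frac{4N+2N_f}{3N}.
\ee
A quark of Matsubara frequency $\pm\omega$ is described by NRQCD3 \cite{HL,LV},
\be
{\cal L}=\chi^\dagger\Big[D_3+M_q\mp hA_0-\frac{D_\perp^2}{2M_q}+\dots\Big]\chi ,
\label{lag}
\ee
with $M_q=\omega+g^2C_FT/8\pi+\dots$ and $h=g_E+\dots$. The dots in (\ref{lag}) stand for the spin term, higher orders in $1/M_q$ and four-quark operators.

Two sectors have their threshold at $2\pi T$. They have total Matsubara frequency $0$ and $2\pi T$, and we label them $s=+1$ and $s=-1$. The leading Hamiltonian is \cite{LV,BFLM}
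\be
H=\frac{p^2}{\omega}+2C_F\alpha\,v(mr),\qquad v(x)=\ln\frac x2+\gamma_E-sK_0(x).
\ee
With $x=mr$ and $E=m^2\epsilon/\omega$ its eigenvalue equation becomes
\be
\big[-\nabla^2+\rho\,v(x)\big]\psi=\epsilon\psi,\qquad \rho=\frac{2C_F}{Nb},
\label{schr}
\ee
and
\be
c_2=\frac{C_F}{8\pi^2}\Big(1+\frac{2\epsilon}{\rho}\Big).
\label{c2}
\ee
Equation (\ref{schr}) does not contain $g$. We fix one of its levels, and all quantum-mechanical averages below refer to that level.

\subsection{The one-loop potential}

The order $g^3$ is not our subject, but it is needed for a complete formula. It comes from the known soft shift of the quark mass \cite{CHmass}, recovered in Eq.~(\ref{rel}) below, and from the one-loop potential:
\be
2\pi T\,c_3g^3=\av{V_1}-\frac{2C_F\alpha m}{\omega},\qquad
V_1(r)=g_E^4C_FN\int\!\frac{d^2q}{(2\pi)^2}\big[C_{-1}(q)-e^{iq\cdot r}C_s(q)\big].
\label{c3}
\ee
The first term in $V_1$ is the self-energy of the two lines. It does not depend on $s$, and it is fixed by the fact that for $s=-1$ the two Wilson lines cancel at $r=0$.

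The kernel $C_{-1}$ is Caron-Huot's \cite{CH}. For general $s$ one keeps track of the sign of the $A_0$ charge in the same diagrams. Define
\[
\Delta_s(q)=\frac1{q^2}+\frac s{q^2+m^2},\qquad B_j=\frac{\arctan(q/jm)}{4\pi q}.
\]
In Feynman gauge the self-energies of the spatial gluon and of $A_0$, in units of $g_E^2N$, are
\be
\Pi_T=-\frac{7q}{32}+\frac{q^2+4m^2}{4}B_2-\frac m{8\pi},\qquad
\Pi_0=2(m^2-q^2)B_1-\frac m{4\pi}.
\label{Pi}
\ee
Then
\begin{align}
C_s={}&-\Big[\frac{\Pi_T}{q^4}+\frac{s\,\Pi_0}{(q^2+m^2)^2}\Big]
+\Big[\frac{2B_2}{q^2}+\frac{2sB_1}{q^2+m^2}\Big]-\frac{\Delta_s(q)}{4\pi m}\nonumber\\
&-\frac1{4\pi m}\Big[\frac{s(q^2-m^2)}{(q^2+m^2)^2}+\frac1{q^2+4m^2}\Big].
\end{align}
The four terms come from the self-energies, the three-gluon vertex, a gluon spanning the exchange vertex, and the crossed ladder. The last one is the finite part of $\frac12\int_k\Delta_s(k)\Delta_s(k-q)/k_3^2$, where $\int_k=\int d^3k/(2\pi)^3$. The integral in (\ref{c3}) converges at both ends, so no $\ln g$ appears at this order.

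\subsection{Where can logarithms come from?}

Define $L$ by
\be
L\,e^{L}=\frac ma=\frac{4\pi}{Ng}\sqrt{\frac N3+\frac{N_f}6},
\qquad\text{so that}\qquad L=\ln\frac{m}{aL}.
\label{L}
\ee
We will see that $aL$ is the energy needed to turn the pair into a color octet. At small $g$ there are therefore four scales,
\[
\pi T\ \gg\ m\sim 1/r\ \gg\ aL\ \gg\ a .
\]
They are called hard, soft, ultrasoft and confining. We separate the soft scale from the hard one at a point $\mu$, and from the lower ones at a point $\nu$.

The soft contribution includes all potentials and their iterations in (\ref{schr}). Since $b$ is a pure number, it involves only one momentum scale. For $\mu=\nu=m$ it produces only powers of $g$, multiplied by numbers and by the coefficients of (\ref{lag}).

{\bf Argument 1: every $\ln g$ comes either from gluons softer than $m$, or from the coefficients of NRQCD3 evaluated at $\mu=m$.}

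\section{Logarithms from magnetic gluons}

\subsection{The meson as a color dipole}

Below the scale $m$ the field $A_0$ decouples, and pure 3d Yang--Mills theory remains. A singlet couples to it through $g_E\,r_j{\cal E}_j$, where ${\cal E}_j=iF_{3j}$ and $j=1,2$. This vertex turns the singlet into an octet. The octet propagates with its own Hamiltonian $H_o$ and with an adjoint Wilson line $U$. The second-order shift is \cite{pNRQCD}
\be
\delta M_{us}=-\frac{g_E^2}{4N}\int_0^\infty\! dz\,
\av{r_i\,e^{-z(H_o-E)}\,r_i}\;\av{{\cal E}^c_j(z)U^{cd}(z,0){\cal E}^d_j(0)}_{YM}.
\label{dipole}
\ee
It is of order $r^2g_E^6\sim g^4T$. Higher multipoles, spin couplings, recoil, and soft corrections to the vertex and to $H_o$ each cost at least one more power of $g$.

The 3d theory is super-renormalizable. At $z\neq0$ the only ultraviolet divergence of the correlator is the one-loop self-energy of $U$,
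\[
W(z)=g_E^2N\int_0^z du\,(z-u)\,G(u).
\]
Here $G$ is the dimensionally regularized massless propagator, equal to $1/4\pi u$ in three dimensions. At tree level the correlator per color is $\int\frac{d^2k}{(2\pi)^2}\frac k2e^{-kz}=1/2\pi z^3$. We can thus write
\be
\av{{\cal E}U{\cal E}}_{YM}=\frac{N^2-1}{2\pi z^3}\,e^{-W(z)}\,\Phi(az),\qquad
\ln\Phi(y)=f_1y+f_2y^2+O(y^3\ln y).
\label{Phi}
\ee
The numbers $f_1$ and $f_2$ are perturbative, because the lowest gauge-invariant operator, $F_{jk}^2$, has dimension three. They belong to pure Yang--Mills theory and do not depend on the quarks.

One-gluon exchange gives
\[
H_o-H=g_E^2N\int_0^\infty du\,G\big(\sqrt{u^2+r^2}\big)+s\,aK_0(mr).
\]
Its divergence cancels against that of $W$. Indeed, the scaleless integral $\int_0^\infty du\,G(u)$ vanishes, so
\begin{align}
H_o-H+\frac{W(z)}z&=a\int_0^\infty\! du\Big[\frac1{\sqrt{u^2+r^2}}-\frac{\theta(u-z)}u\Big]-a+s\,aK_0(mr)\nonumber\\
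&=a\Big[\ln\frac{2z}r-1+sK_0(mr)\Big].
\end{align}
The dependence on $z$ is a c-number. All the dynamics of the pair is then contained in one dimensionless operator, which does not depend on $g$:
\be
Y=\frac{H-E}{a}-v=b\,(-\nabla^2+\rho v-\epsilon)-v .
\ee
Equation (\ref{dipole}) becomes
\be
\delta M_{us}=-C_F\alpha\,\av{r_i\,I(Y)\,r_i},\qquad
I(Y)=\int_{1/m}\frac{dz}{z^3}\,\Phi(az)\,e^{-az\,[\,Y+\gamma_E-1+\ln mz\,]} .
\label{I}
\ee
The lower limit implements $\nu=m$. Changing it by a finite factor, or using minimal subtraction instead, changes only terms that depend on the single scale $m$. The positive powers of $m$ produced by this limit are of the same kind. All such terms belong to the soft contribution.

\subsection{Expansion of the integral}

Put $t=aLz$ and $\eta=Y-f_1+\gamma_E-1$. By (\ref{L}) we have $\ln mz=L+\ln t$, and the lower limit is $t=e^{-L}$. The octet gap stays of order $aL$ throughout the dipole region $r\ll1/a$, so large $t$ is exponentially suppressed. We may therefore expand at fixed $t$:
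\be
I=a^2L^2\int_{e^{-L}}^\infty\frac{dt}{t^3}\,e^{-t}
\Big\{1-\frac tL(\eta+\ln t)+\frac{t^2}{L^2}\Big[\frac{(\eta+\ln t)^2}2+f_2\Big]\Big\}
+O\Big(a^2\frac{\ln L}L\Big).
\label{exp}
\ee
The omitted terms start at $t^3/L^3$ and are integrable at $t=0$.

Up to nonzero powers of $e^{-L}$,
\[
\int_{e^{-L}}^\infty dt\;t^{\delta-n-1}e^{-t}=\Gamma(\delta-n)-\frac{(-1)^n}{n!}\,\frac{e^{-L\delta}}{\delta}.
\]
Expanding in $\delta$ gives the integrals with weight $e^{-t}$ that we need:
\begin{gather*}
t^{-3}\to\tfrac12\big(L+\tfrac32-\gamma_E\big),\qquad t^{-2}\to-(L+1-\gamma_E),\\
t^{-2}\ln t\to\tfrac12\big[L^2-(1-\gamma_E)^2-1-\tfrac{\pi^2}6\big],\qquad
t^{-1}\ln^kt\to\frac{(-1)^kL^{k+1}}{k+1}+{\rm const}.
\end{gather*}
Inserting them in (\ref{exp}), we find
\be
\frac{I}{a^2}=\frac{(L+Y-f_1)^3}{6}+\frac{L^2}4+\kappa L+(L\text{-independent})+O\Big(\frac{\ln L}L\Big),
\qquad \kappa=f_2+\frac12+\frac{\pi^2}{12}.
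\label{cubic}
\ee
Only one operator appears, so there is no ordering ambiguity.

\subsection{The two constants}

Since $f_1$ and $\kappa$ do not depend on the quarks, they can be read off from static sources. We use the result of \cite{PS}, which incorporates Schr\"oder's two-loop potential \cite{Schroder}, as given in Eqs.~(8) and (14) of \cite{Stahlhofen}.

Let $u=\gamma_E-\ln2$, $w=\frac12(\gamma_E+\ln\pi)$ and $\ell=\ln(r\Delta V)$, where $\Delta V$ solves $\Delta V=-a(\ell+w)$. The result states that the $r^2$ term of the static energy in pure 3d Yang--Mills theory is
\be
C_F\alpha\,a^2r^2\Big\{\frac{\ell^3}6+\frac{2u-1}4\,\ell^2
+\Big[\frac{u^2}2-\frac w2+\frac{13\pi^2}{384}-\frac{11}4\Big]\ell+O(1)\Big\}.
\label{static}
\ee

Equation (\ref{I}) covers this case if we drop $H-E$ and $K_0$. The scale $m$ is then only a cutoff of order $1/r$, and we choose $m=e^{-w}/r$. This gives $aL=\Delta V$, $L=-\ell-w$ and $Y=w-u$. By (\ref{cubic}), the curly bracket in (\ref{static}) must equal
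\[
\tfrac16(\ell+u+f_1)^3-\tfrac14(\ell+w)^2+\kappa\,\ell+O(1).
\]
Comparing the coefficients of $\ell^2$ and $\ell$ gives
\be
f_1=0,\qquad \kappa=\frac{13\pi^2}{384}-\frac{11}4 .
\label{kappa}
\ee

{\em Comment 1. This comparison also tests (\ref{cubic}). The cubic term agrees with no adjustment. Every $\gamma_E$, $\ln2$ and $\ln\pi$ in (\ref{static}) is reproduced by the integral, and none is left in $f_1$ or $\kappa$.}

\subsection{Summing over the octet states}

No octet wave functions are needed. From (\ref{schr}),
\be
Y\,x_i\psi=-2b\,\partial_i\psi-v\,x_i\psi .
\ee
Take the overlap of this vector with $x_i\psi$, and then its norm. Integration by parts gives
\begin{align}
\av{x_iYx_i}&=2b-\av{x^2v},\\
\av{x_iY^2x_i}&=4b^2\av{-\nabla^2}+\av{x^2v^2}-2b\av{2v+xv'} .
\end{align}
The virial theorem, $2\av{-\nabla^2}=\rho\av{xv'}$, implies $\av{2v+xv'}=2\epsilon/\rho$. The next moment $\av{x_iY^3x_i}$ enters the remainder. It is finite, because $v$ has at most a logarithmic singularity.

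The prefactor is $C_F\alpha a^2/m^2=C_FNg^4T/16\pi^3b$. Combining (\ref{I}), (\ref{cubic}) and (\ref{kappa}), we obtain
\be
\delta M_{us}=-\frac{C_FN\,g^4T}{16\pi^3\,b}\Big[R_3L^3+R_2L^2+R_1L+{\rm const}+O\Big(\frac{\ln L}L\Big)\Big],
\label{us}
\ee
with
\be
\begin{aligned}
R_3&=\tfrac16\av{x^2},\\
R_2&=b+\tfrac14\av{x^2}-\tfrac12\av{x^2v},\\
R_1&=2b^2\av{-\nabla^2}-\frac{2b\epsilon}{\rho}+\tfrac12\av{x^2v^2}
+\Big(\frac{13\pi^2}{384}-\frac{11}4\Big)\av{x^2}.
\end{aligned}
\label{R}
\ee

{\em Comment 2. The first term of $R_1$ contributes $-2C_F\alpha L\av{p^2}/\omega^2$ and survives in an Abelian theory. It can be checked classically. The pair carries a total current proportional to its relative velocity $V=2p/\omega$. The current--current term of the Hamiltonian, from momenta $aL<q<m$, is $-\frac12g_E^2C_F\int\frac{d^2q}{(2\pi)^2}[V^2-(V\cdot\hat q)^2]/q^2=-\frac12C_F\alpha V^2L$, in agreement.}

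\subsection{Where does confinement enter?}

The first nonperturbative term in (\ref{Phi}) is the local condensate. By 3d rotational symmetry $\av{{\cal E}^c_j{\cal E}^c_j}=-\frac13\av{F^c_{kl}F^c_{kl}}$, where $k,l=1,2,3$. At leading order the $z$ integral in (\ref{dipole}) gives $1/aL$, so
\be
\delta M_{np}=\frac{g_E^2\,\av{r^2}\,\av{F^c_{kl}F^c_{kl}}_{YM}}{12N\,aL}\ \sim\ \frac{g^4T}{L}.
\label{np}
\ee
This is the Voloshin--Leutwyler effect \cite{VL}. It equals the static expression, Eq.~(17) of \cite{Stahlhofen}, averaged over the meson.

The condensate is normalized at the scale $aL$, and perturbative terms of the same order accompany it. Its finite part is fixed by the constant that enters the pressure at order $g^6$, which has been determined on the lattice \cite{condensate}. A connection between screening masses and this condensate was considered earlier with sum rules \cite{IH}.

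{\bf Argument 2: the octet lives only for a distance $1/aL$, shorter than the confinement length. Magnetic gluons are therefore perturbative through order $g^4T$, and confinement appears one power of $1/L$ later.}

\section{Logarithms from the scale $\pi T$}

\subsection{Which coefficients can run?}

The logarithms in the coefficients at $\mu=m$ follow from the ultraviolet divergences of NRQCD3. We use dimensional regularization throughout this section. A counterterm is polynomial in the couplings and in $m^2$, and is at least of relative order $g^2$. It can affect $M$ at order $g^4$ only if its operator has a matrix element of order $g^2$ or larger, in units of $T$.

With the coefficient of $\chi^\dagger D_3\chi$ normalized to one, this leaves
\[
\chi^\dagger\chi,\qquad \chi^\dagger D_\perp^2\chi,\qquad g_E\chi^\dagger A_0\chi .
\]
The other bilinears are too small: $g_E^2A_0^2\sim g^3$, while $g_EF_{12}$, $g_ED_iF_{3i}$, $g_ED_i^2A_0$ and $D_\perp^4$ are of order $g^4$. Four-quark operators have matrix elements of order $m^2\sim g^2$, but their counterterms require a loop and start at $g^4$. The Debye mass squared runs only at order $g^6$ \cite{EQCD}.

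Rotational invariance in 3d ties the coefficient of $D_\perp^2$ to $M_q$. We show next that $M_q$ and $h$ are finite at relative order $g^2$. The only logarithm is then in $M_q$ at order $g^4$. By dimensional analysis it has three parts,
\be
M_q(\mu=m)\supset C_F\alpha\,(\delta_1+\delta_2+\delta_3)\ln\frac Tm ,
\label{Mq}
\ee
with $\delta_1\propto1-h^2/g_E^2$, $\delta_2\propto m^2/\omega^2$ and $\delta_3\propto g_E^2/\omega$.

\subsection{The mismatch of the two charges}

The static self-energy of a quark is
\[
\frac{C_F}2\int\!\frac{d^2q}{(2\pi)^2}\Big[\frac{g_E^2}{q^2}-\frac{h^2}{q^2+m^2}\Big].
\]
Hence $\delta_1=1-h^2/g_E^2$, and we need this ratio at one loop.

Place the 4d theory in a constant background $gA_0={\rm diag}(\phi_1,\dots,\phi_N)$, and use the background Feynman gauge. A quark of color $i$ has $P_0=\omega-\phi_i$. On shell, the numerator of its self-energy is proportional to $2P\cdot(P-K)=(P-K)^2-K^2$. The loop therefore reduces to tadpoles:
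\be
M_i^2=(\omega-\phi_i)^2+2g^2\sum_jT^c_{ij}T^c_{ji}\big[J_b(\phi_i-\phi_j)-J_f(\phi_j)\big].
\ee
Here $J_{b,f}(\phi)=T\sum_{k_0}\int_k[(k_0-\phi)^2+k^2]^{-1}$, summed over the nonzero bosonic or the fermionic frequencies. Both functions are even and analytic at $\phi=0$, with $J_b(0)=T^2/12$ and $J_f(0)=-T^2/24$. It follows that
\be
M_q^2=\omega^2+\frac{g^2C_FT^2}4,\qquad
\Big(\frac{\partial M_i}{\partial\phi_i}\Big)^2_{\phi=0}=\frac{\omega^2}{M_q^2}=1-\frac{g^2C_F}{4\pi^2}.
\ee

We also need the coefficients $Z_E$ and $Z_B$ of $\frac12(D_kA_0)^2$ and $\frac14F_{kl}^2$ in the same gauge (cf.~\cite{LS}). The spin terms of the gluon and quark loops contribute equally to both. The rest is $N-N_f$ times the loop of a complex scalar of unit charge. For polarizations orthogonal to the external momentum $q$, the $q^2$ coefficient of that loop is $\frac43g^2T\sum\int_kK_\mu K_\nu/K^6$. In $d\to3$ space dimensions, for either statistics,
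\[
T\sum\int_k\frac{k_0^2-k_1^2}{K^6}=\frac{3-d}4\;T\sum\int_k\frac1{K^4}\ \to\ \frac1{32\pi^2}.
\]
Thus $Z_E-Z_B=(N-N_f)g^2/24\pi^2$. Since $h^2/g_E^2=(\omega^2/M_q^2)\,Z_B/Z_E$, we find
\be
\delta_1=\frac{g^2}{16\pi^2}\Big[4C_F+\frac23(N-N_f)\Big].
\label{d1}
\ee

\subsection{The Debye mass}

At one loop only $A_0$ exchange depends on $m$. We can evaluate it without expanding in $1/\omega$. For a 3d momentum with $p^2=-\omega^2$,
\begin{align}
\delta M_q&=-\frac{g_E^2C_F}{2\omega}\int_k\frac{4\omega^2+2p\cdot k}{(k^2+m^2)(k^2-2p\cdot k)}\nonumber\\
&=-C_F\alpha\Big[\Big(1-\frac{m^2}{4\omega^2}\Big)\ln\frac{2\omega+m}{m}+\frac{m-\omega}{2\omega}\Big].
\label{rel}
\end{align}
The leading logarithm is the static one, already counted in $\delta_1$. The term linear in $m$ is $-C_F\alpha m/\omega$. It agrees with \cite{CHmass} and was used in (\ref{c3}). The remaining logarithm gives
\be
\delta_2=\frac{m^2}{4\omega^2}=\frac{g^2}{16\pi^2}\,\frac{4N+2N_f}3 .
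\label{d2}
\ee

\subsection{Two loops at first order in $1/\omega$}

For this divergence we may set $m=0$ and $h=g_E$. The static quark then couples to $A_n=A_3-iA_0$, the component along a null vector $n$. We insert $(p_\perp-g_EA_\perp)^2/2\omega$ once. A single spin insertion vanishes by parity.

In Feynman gauge the free propagators $\av{A_nA_n}$ and $\av{A_nA_\perp}$ are zero. This removes all two-loop diagrams without gluon interactions. A three-gluon vertex whose legs are $A_n$ or $A_\perp$ vanishes unless at least two of them are $A_\perp$. Those two must come from the vertex $A_\perp^2$, which is symmetric in color, so this diagram vanishes too.

What remains is one-gluon exchange with the corrected propagators $G_T$ and $G_0$ of the spatial gluon and of $A_0$:
\be
\delta M_q=\frac{g_E^2C_F}{2\omega}\int_k\Big[2G_T+\frac{k_\perp^2}{(k_3-i0)^2}(G_T-G_0)\Big]
=\frac{g_E^2C_F}{\omega}\int_kG_0 .
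\ee
In the last step we used that the angular average of $k_\perp^2/(k_3-i0)^2$ is $-2$. By (\ref{Pi}), $G_0=1/k^2+g_E^2N/4k^3$ at $m=0$. The logarithmic term is therefore $(g_E^4C_FN/8\pi^2\omega)\ln(T/m)$, or
\be
\delta_3=\frac{g^2}{16\pi^2}\,8N .
\label{d3}
\ee

{\em Comment 3. The same integral occurs in the force--force correlator studied in jet physics, where the reduction to the self-energy diagram is also known. Equation (\ref{d3}) agrees with the divergence found in \cite{GMSS}; see Eqs.~(2.16)--(2.19) of \cite{GSSW}.}

{\bf Argument 3: the hard logarithm is the same for all levels. Its coefficient is $\delta_1+\delta_2+\delta_3=g^2(2C_F+5N)/8\pi^2$, in which the number of flavors cancels.}

\section{The screening masses up to $O(g^4T)$}

We add (\ref{Mq}) for the quark and the antiquark to (\ref{us}). The result is
\be
\boxed{\;
\begin{aligned}
\frac M{2\pi T}={}&1+c_2g^2+c_3g^3\\
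&+\frac{C_F\,g^4}{32\pi^4}\Big[(2C_F+5N)\ln\frac1g-\frac Nb\big(R_3L^3+R_2L^2+R_1L\big)\Big]\\
&+c_4g^4+O\Big(g^4\frac{\ln L}L\Big).
\end{aligned}\;}
\label{final}
\ee
The quantities $c_2$, $c_3$, $L$ and $R_k$ are given in (\ref{c2}), (\ref{c3}), (\ref{L}) and (\ref{R}). They require only the solution of (\ref{schr}). The leading logarithm is negative for every level and is proportional to its mean square radius.

The logarithms do not depend on spin, on the sign of the orbital momentum, or on which constituent carries positive frequency. They are thus common to all states of a degenerate multiplet. Splittings within a multiplet come from $c_4$. This agrees with the absence of a logarithm in the leading vector--pseudoscalar splitting \cite{hyperfine}.

For $N=N_f=3$ one has $b=2$, $\rho=4/9$ and $Le^L=5.13/g$. The second line of (\ref{final}) is then
\be
\frac{g^4}{16\pi^4}\Big[\frac{106}9\ln\frac1g-R_3L^3-R_2L^2-R_1L\Big].
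\ee

{\em Comment 4. The following hand estimate is for orientation only. For the static ground state the trial function $\psi\propto(1+x)e^{-x}$ gives $\epsilon\approx0.2093$, close to the value $0.2086$ of \cite{Shuryak}. It has $\av{-\nabla^2}=1/3$, $\av{x^2}=10/3$, $\av{x^2v}\approx2.2$ and $\av{x^2v^2}\approx2.7$. Hence $R_3\approx0.6$, $R_2\approx1.7$ and $R_1\approx-6$.}

{\em Comment 5. Equation (\ref{final}) is an asymptotic statement. At the couplings of present simulations, $g\approx1$ to $1.5$, one has $L\approx1.3$ to $1.1$. There the logarithms need not exceed $c_4$ or the term (\ref{np}), so we do not claim a description of the data \cite{lattice}. The calculation of $c_4$ remains open. It needs, in particular, the finite parts of the two-loop quark mass and of the two-loop potential.}

{\bf Summary: all terms in the mesonic screening masses that are parametrically larger than $g^4T$ are given by Eq.~(\ref{final}). The first term beyond $g^3T$ is a negative cubic logarithm. Confinement in the magnetic sector first contributes at order $g^4T/\ln(1/g)$, smaller than the string-tension estimate by a factor $g/\ln(1/g)$.}

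\begin{thebibliography}{99}
\bibitem{Shuryak} E.~Shuryak, arXiv:1909.04209.
\bibitem{string} E.~Shuryak, arXiv:2212.11825; D.~Bala {\it et al.}, Phys. Rev. Lett. {\bf 135}, 012301 (2025).
\bibitem{LV} M.~Laine and M.~Veps\"al\"ainen, JHEP {\bf 02}, 004 (2004).
\bibitem{BFLM} B.~B.~Brandt, A.~Francis, M.~Laine and H.~B.~Meyer, JHEP {\bf 05}, 117 (2014), arXiv:1404.2404.
\bibitem{hyperfine} M.~C\`e {\it et al.}, arXiv:2502.07674.
\bibitem{lattice} M.~Dalla Brida {\it et al.}, JHEP {\bf 04}, 034 (2022), arXiv:2112.05427; M.~C\`e, L.~Giusti, M.~Pepe and P.~Rescigno, arXiv:2612.21721.
\bibitem{PS} A.~Pineda and M.~Stahlhofen, Phys. Rev. D {\bf 81}, 074026 (2010), arXiv:1002.1965.
\bibitem{Stahlhofen} M.~Stahlhofen, arXiv:1009.4237.
\bibitem{DK} C.~DeTar and J.~Kogut, Phys. Rev. Lett. {\bf 59}, 399 (1987).
\bibitem{Koch} V.~Koch, E.~Shuryak, G.~E.~Brown and A.~D.~Jackson, Phys. Rev. D {\bf 46}, 3169 (1992); T.~H.~Hansson and I.~Zahed, Nucl. Phys. B {\bf 374}, 277 (1992).
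\bibitem{EQCD} E.~Braaten and A.~Nieto, Phys. Rev. D {\bf 53}, 3421 (1996); K.~Kajantie, M.~Laine, K.~Rummukainen and M.~Shaposhnikov, Nucl. Phys. B {\bf 503}, 357 (1997).
\bibitem{HL} S.~Huang and M.~Lissia, Nucl. Phys. B {\bf 480}, 623 (1996).
\bibitem{CHmass} S.~Caron-Huot, Phys. Rev. D {\bf 79}, 125002 (2009).
\bibitem{CH} S.~Caron-Huot, Phys. Rev. D {\bf 79}, 065039 (2009).
\bibitem{pNRQCD} A.~Pineda and J.~Soto, Phys. Lett. B {\bf 420}, 391 (1998); N.~Brambilla, A.~Pineda, J.~Soto and A.~Vairo, Nucl. Phys. B {\bf 566}, 275 (2000) and Rev. Mod. Phys. {\bf 77}, 1423 (2005).
\bibitem{Schroder} Y.~Schr\"oder, {\it The static potential in QCD}, DESY-THESIS-1999-021.
\bibitem{VL} M.~B.~Voloshin, Nucl. Phys. B {\bf 154}, 365 (1979); H.~Leutwyler, Phys. Lett. B {\bf 98}, 447 (1981).
\bibitem{condensate} A.~Hietanen, K.~Kajantie, M.~Laine, K.~Rummukainen and Y.~Schr\"oder, JHEP {\bf 01}, 013 (2005); F.~Di Renzo, M.~Laine, V.~Miccio, Y.~Schr\"oder and C.~Torrero, JHEP {\bf 07}, 026 (2006).
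\bibitem{IH} M.~Ishii and T.~Hatsuda, arXiv:hep-ph/9408209.
\bibitem{LS} M.~Laine and Y.~Schr\"oder, JHEP {\bf 03}, 067 (2005).
\bibitem{GMSS} J.~Ghiglieri, G.~D.~Moore, P.~Schicho and N.~Schlusser, arXiv:2112.01407.
\bibitem{GSSW} J.~Ghiglieri, P.~Schicho, N.~Schlusser and E.~Weitz, arXiv:2312.11731.
\end{thebibliography}

\end{document}
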